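\documentclass[a4paper,10pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\td}{\mathbb{T}^d}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}

\newtheorem{teo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{hyp}{Assumption}
\newtheorem{rem}{Remark}

\begin{document}

\title{Global existence of smooth solutions for mean-field games with congestion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mean-field games; congestion; mean-field control; Bellman functions}
\subjclass[2020]{35Q89, 49N80, 35B45}

\begin{abstract}
We study time-dependent mean-field games with the congestion Hamiltonian
$|Du|^2/(2m^\alpha)$, which is singular where the density $m$ vanishes. For such
models, smooth solutions were known only for short times or small data. We prove
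that a unique $C^\infty$ solution with positive density exists for every terminal
time, for data of any size and in every dimension, if $0<\alpha<1$, $(d-2)\alpha<2$,
and the potential tends to $-\infty$ faster than an explicit power as $m\to0$. No
growth condition is imposed at large densities. For the corresponding mean-field
control problem, we obtain the same conclusion for all $0<\alpha<1$, provided that the
running and terminal costs tend to $-\infty$ as $m\to 0$, however slowly.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the congestion model of P.-L. Lions,
\begin{equation}\label{game}
\begin{cases}
-u_t-\Delta u+\dfrac{|Du|^2}{2m^\alpha}=V(x,m),\\[4pt]
m_t-\Delta m-\div(m^{1-\alpha}Du)=0,\\
u(x,T)=\Psi(x,m(x,T)),\quad m(x,0)=m_0(x),
\end{cases}
\end{equation}
on the torus $\td$. The unknowns are the value function $u\colon\td\times[0,T]\to\Rr$
and the density $m\colon\td\times[0,T]\to(0,\infty)$. The potential $V$ and the terminal
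cost $\Psi$ are smooth and nondecreasing in $m$, and $m_0$ is a smooth positive
probability density. The precise hypotheses are in Section~\ref{assump}. They hold,
for example, if $d\ge2$, $0<\alpha<1$, $(d-2)\alpha<2$, $\Psi=\Psi(x)$, and
\begin{equation}\label{example}
V(x,m)=W(x)+f(m)-\frac{\ep}{m^{\kappa}},\qquad
\kappa>\kappa_0:=\frac{2\alpha(3+\alpha)}{2-(d-2)\alpha}.
\end{equation}
Here, $W$ is any smooth function, $f$ is any smooth nondecreasing function on
$(0,\infty)$, and $\ep>0$ can be arbitrarily small. Our main result places no
restriction on the terminal time or on the size of the data.

\begin{teo}\label{main}
Under Assumptions \ref{data}--\ref{power}, for every $T>0$, problem \eqref{game} has a
unique solution $(u,m)\in C^\infty(\td\times[0,T])^2$ with $m>0$.
\end{teo}

When the agents cooperate, \eqref{game} is replaced by the mean-field control system
\begin{equation}\label{control}
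\begin{cases}
-u_t-\Delta u+(1-\alpha)\dfrac{|Du|^2}{2m^\alpha}=V(x,m),\\[4pt]
m_t-\Delta m-\div(m^{1-\alpha}Du)=0,\\
u(x,T)=\Psi(x,m(x,T)),\quad m(x,0)=m_0(x).
\end{cases}
\end{equation}
For this system, we need no relation between $\alpha$ and $d$. It suffices that $V$
and $\Psi$ tend to $-\infty$ as $m\to0$, at any rate. In particular, logarithmic costs
are allowed.

\begin{teo}\label{main2}
Under Assumptions \ref{data}--\ref{alpha} and \ref{slow}, for every $T>0$, problem
\eqref{control} has a unique solution $(u,m)\in C^\infty(\td\times[0,T])^2$ with $m>0$.
\end{teo}

Mean-field games originate in the work of Lasry and Lions \cite{LL} and of Huang,
Malham\'e and Caines \cite{HMC}. Lions \cite{Lions} introduced \eqref{game} and found
the condition for uniqueness. Smooth solutions of stationary congestion problems with
a source of agents were constructed in \cite{GM,EG}. In the time-dependent case, Gomes
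and Voskanyan \cite{GV} obtained smooth solutions for small $T$, for subquadratic
Hamiltonians, bounded potentials and $(d-2)\alpha<2$. Further results for short times
or small data are in \cite{Gr,CGM,Am}. For arbitrary $T$, Achdou and Porretta \cite{AP}
proved the existence and uniqueness of weak solutions; see also \cite{FGT}. They
identify the lack of an upper bound and of a positive lower bound for $m$ as the
obstacle to a classical theory. Weak solutions of the control problem were obtained by
Achdou and Lauri\`ere \cite{AL}, and related models with nonlinear mobility appear in
\cite{BDMW}.

To our knowledge, Theorems \ref{main} and \ref{main2} are the first results that give
smooth solutions of these singular systems for large data and arbitrary $T$. Costs that
tend to $-\infty$ at zero density describe agents with a strong preference for empty
regions. They were studied without congestion in \cite{CGPS}, and they are the standard
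hypothesis for classical solutions of first-order games \cite{Lions,Mu,Po}. Without a
hypothesis of this kind, diffusion does not force the density to be positive; see
Remarks \ref{dead} and \ref{necessary}. Theorem \ref{main} does not contain the result
of \cite{GV}, because our proof uses the quadratic form of the Hamiltonian. We do not
claim that $\kappa_0$ is optimal, and we do not know whether \eqref{game} always has
smooth solutions when the costs are logarithmic.

We recall the origin of the two systems. An agent with dynamics
$dX_s=a_s\,ds+\sqrt2\,dB_s$ pays
\[
\mathbb E\left[\int_0^T\Big(\tfrac12\,m(X_s,s)^\alpha|a_s|^2+V(X_s,m(X_s,s))\Big)ds
+\Psi(X_T,m(X_T,T))\right].
\]
Thus, motion is expensive in a crowd and nearly free in an empty region. System
\eqref{game} describes the Nash equilibrium. System \eqref{control} is the optimality
condition for a planner who minimizes the total cost of motion
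$\frac12\iint m^{1+\alpha}|a|^2$ plus the integrals of the primitives of $V$ and $\Psi$
with respect to $m$.

The proofs start from the function $v=u+\frac2\alpha m^\alpha$, which solves a forward
Hamilton--Jacobi equation. This substitution is the analogue of the Hopf--Cole
variables used without congestion by Gu\'eant \cite{Gu}, and of time reversal in
macroscopic fluctuation theory \cite{BDGJL}. For \eqref{control}, the derivatives of
$u$ and $v$ solve a weakly coupled system with a maximum principle. For \eqref{game},
they do not. Our main new tool is a substitute for that principle: a functional
$\int m^{1-\alpha}\Phi(Du,Dv)\,dx$, with $\Phi$ homogeneous of degree $2+2/\alpha$, that
increases in time up to lower-order terms. The function $\Phi$ is modelled on the
Bellman function of Nazarov and Treil \cite{NT}; see also \cite{CD}. Its degree exceeds
the dimension exactly when $(d-2)\alpha<2$.

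The paper is arranged as follows. Section \ref{assump} lists the hypotheses. Section
\ref{estim} contains the integral estimates. In Section \ref{regul}, we deduce that $m$
is H\"older continuous, that $u$ is bounded, and that lower bounds on $m$ control all
derivatives. These two sections use no hypothesis at zero density. The lower bounds are
proved in Section \ref{lower}, and Theorems \ref{main} and \ref{main2} in Section
\ref{exist}.

\section{Assumptions}\label{assump}

We take $d\ge2$. The one-dimensional results follow from those for $d=2$ by adding a
variable and using uniqueness. The first three assumptions are common to both theorems.

\begin{hyp}\label{data}
The functions $V(x,z)$ and $\Psi(x,z)$ belong to $C^\infty(\td\times(0,\infty))$ and are
nondecreasing in $z$. The derivatives $D_xV$ and $D_x\Psi$ are bounded.
\end{hyp}

\begin{hyp}\label{init}
The density $m_0$ belongs to $C^\infty(\td)$, $\int_{\td}m_0\,dx=1$, and $m_0\ge k_0>0$.
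\end{hyp}

\begin{hyp}\label{alpha}
The congestion exponent satisfies $0<\alpha<1$.
\end{hyp}

The next two assumptions are used only for the game. The first of them follows from
Assumption~\ref{alpha} when $d\le4$.

\begin{hyp}\label{dim}
We have $(d-2)\alpha<2$.
\end{hyp}

\begin{hyp}\label{power}
There are $c_0,z_0>0$ and $\kappa>\kappa_0$, with $\kappa_0$ as in \eqref{example}, such
that $V(x,z)\le-c_0z^{-\kappa}$ for all $x\in\td$ and $0<z\le z_0$.
\end{hyp}

For the control problem, we replace them by the following.

\begin{hyp}\label{slow}
As $z\to0$, both $V(x,z)$ and $\Psi(x,z)$ tend to $-\infty$, uniformly in $x$.
\end{hyp}

\begin{rem}\label{dead}
Let $m^\alpha=c\sin^2(\pi x_1)$ and $u=-m^\alpha/\alpha$. Then $Dm+m^{1-\alpha}Du=0$, and
$|Du|^2/m^\alpha$ extends smoothly to $\td$. Hence, $(u,m)$ is a stationary solution of
either system for a suitable smooth potential $V=V(x)$. Its density vanishes on a
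hyperplane at all times. Thus, the strong maximum principle fails for these models when
$V$ is bounded.
\end{rem}

We treat both systems at once by writing the Hamilton--Jacobi equation as
\begin{equation}\label{hj}
-u_t-\Delta u+\omega H=V(x,m),\qquad H=\frac{|Du|^2}{2m^\alpha},\qquad
\omega=1-\alpha+\sigma\alpha,
\end{equation}
with $\sigma=1$ for \eqref{game} and $\sigma=0$ for \eqref{control}. We set
\begin{equation}\label{exps}
k=\begin{cases}2+2/\alpha&\text{if }\sigma=1,\\ d+3&\text{if }\sigma=0,\end{cases}
\qquad n=k-2,\qquad \beta=\alpha+\frac{1-\alpha}{k}.
\end{equation}

In Sections \ref{estim}--\ref{lower}, Assumptions \ref{data}--\ref{alpha} are always in
force, and so is Assumption \ref{dim} if $\sigma=1$. Therefore, $k>d$, $n>2$, and
$0<\beta<1$. The pair $(u,m)$ is a $C^\infty$ solution with $m>0$ on $\td\times[0,T]$.
The positive constants $c$ and $C$ depend on $d,\alpha,T$, on the bounds in the
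assumptions, and on bounds for the data and their derivatives on compact sets. They do
not depend on the solution. Integrals without a domain are over $\td$. We write
$P_t=e^{t\Delta}$, and $V_z,\Psi_z$ for derivatives in the second variable.

\section{Estimates for arbitrary monotone costs}\label{estim}

We begin with the usual energy estimate. Note that $\int m(x,t)\,dx=1$ for all $t$.

\begin{pro}\label{energy}
For all $t\in[0,T]$, we have $\|u(\cdot,t)\|_{L^1}\le C$.
\end{pro}

\begin{proof}
Let $\mu=P_tm_0$, so that $k_0\le\mu\le\max m_0$. Differentiating $\int u(m-\mu)$ and
integrating in time gives
\[
\int\Psi(x,m)(m-\mu)\Big|_{t=T}
+\int_0^T\!\!\int\Big[\big((2-\omega)m+\omega\mu\big)H+V(x,m)(m-\mu)\Big]=0.
\]
We have $V(x,m)(m-\mu)\ge\frac{k_0}2|V(x,m)|-C(1+m)$. Indeed, $V(x,m)$ is bounded where
$|m-\mu|\le k_0/2$, and elsewhere
$(V(x,m)-V(x,\mu))(m-\mu)\ge\frac{k_0}{2}|V(x,m)-V(x,\mu)|$. The same holds for $\Psi$.
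Thus, $H$ and $V(x,m)$ are bounded in $L^1(\td\times[0,T])$, and $u(\cdot,T)$ is bounded
in $L^1(\td)$. Duhamel's formula for \eqref{hj} gives the result.
\end{proof}

Next, we introduce the notation
\[
w=m^\alpha,\quad \rho=m^{1-\alpha},\quad v=u+\frac2\alpha w,\quad p=Du,\quad q=Dv,\quad
R=\max\{|p|,|q|\}.
\]
By the definition of $v$ and the Fokker--Planck equation,
\begin{equation}\label{basic}
Dw=\frac\alpha2(q-p),\qquad D\log m=\frac{q-p}{2w},\qquad
m_t=\frac12\div\big(\rho\,(p+q)\big).
\end{equation}

\begin{lemma}\label{sym}
Let $U=V(x,m)-\sigma\alpha H$. Then
\begin{equation}\label{uv}
u_t=-\Delta u+(1-\alpha)\frac{|p|^2}{2w}-U,\qquad
v_t=\Delta v+(1-\alpha)\frac{|q|^2}{2w}-U.
\end{equation}
Moreover, $|p-q|\le C$ at $t=0$, and at $t=T$,
\begin{equation}\label{term}
p=(1-\Gamma)D_x\Psi+\Gamma q,\qquad
\Gamma=\frac{\rho\Psi_z}{2+\rho\Psi_z}\in[0,1).
\end{equation}
\end{lemma}

\begin{proof}
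The first equation is \eqref{hj}. The second follows from it and from
\[
(v-u)_t=\frac{2m_t}{\rho}=\Delta u+\Delta v+(1-\alpha)\frac{|q|^2-|p|^2}{2w}.
\]
At $t=0$, we have $q-p=\frac2\alpha D(m_0^\alpha)$. At $t=T$, we have
$p=D_x\Psi+\frac12\rho\Psi_z(q-p)$.
\end{proof}

We now define the function on which our estimate rests:
\begin{equation}\label{Phi}
\Phi(p,q)=
\begin{cases}
(|p|^2-|q|^2)\,|q|^{n}&\text{if }|p|<|q|,\\[2pt]
\frac2k\,(|p|^k-|q|^k)&\text{if }|p|\ge|q|.
\end{cases}
\end{equation}
Both expressions are $C^2$ on $\Rr^{2d}$, and they agree to first order on
$\{|p|=|q|\}$. Hence, $\Phi$ has a locally Lipschitz gradient. On $\{|p|=|q|\}$, we take
its second derivatives to be those of the second expression. With this convention, the
chain rule for $\Phi_p(p,q)$ and $\Phi_q(p,q)$ holds for almost every $x$, because two
Lipschitz functions have the same gradient almost everywhere on the set where they
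coincide. We set
\[
S=\Phi_p+\Phi_q,\qquad B_1=(p-q)\cdot\Phi_p-\Phi,\qquad B_2=\Phi+(p-q)\cdot\Phi_q,
\]
and $E=(p-q)\cdot S=B_1+B_2$. Finally, let
\[
Q=\sum_{i=1}^d\big(\Phi_{pp}\,p_{x_i}\cdot p_{x_i}-\Phi_{qq}\,q_{x_i}\cdot q_{x_i}\big)
+\frac{\alpha(1-\alpha)}{4w^2}\big(|p|^2B_1+|q|^2B_2\big).
\]

\begin{lemma}\label{ident}
We have
\[
\frac{d}{dt}\int\rho\,\Phi(p,q)
=\int\rho\Big[Q+\sigma\alpha\,S\cdot DH+\tfrac12\rho V_zE-S\cdot D_xV\Big].
\]
\end{lemma}

\begin{proof}
From \eqref{basic} and \eqref{uv},
\begin{align*}
p_t&=-\Delta p+\frac{1-\alpha}{w}(p\cdot D)p+\frac{\alpha(1-\alpha)}{4w^2}|p|^2(p-q)-DU,\\
q_t&=\Delta q+\frac{1-\alpha}{w}(q\cdot D)q+\frac{\alpha(1-\alpha)}{4w^2}|q|^2(p-q)-DU,\\
\rho_t&=\frac{1-\alpha}{2}\div\Big(\frac\rho w(p+q)\Big)
+\frac{\alpha(1-\alpha)}{4w^2}\rho\,(|q|^2-|p|^2).
\end{align*}
We insert these in $\int(\rho_t\Phi+\rho\,\Phi_p\cdot p_t+\rho\,\Phi_q\cdot q_t)$ and
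integrate the two Laplacians and the divergence by parts. The terms with $\Phi_{pq}$
cancel, because the Laplacians have opposite signs. Since
$D\rho=(1-\alpha)\rho\,(q-p)/(2w)$, the transport terms are
\[
\frac{(1-\alpha)\rho}{w}\Big\{\Phi_p\cdot\Big[\Big(p+\frac{q-p}2-\frac{p+q}2\Big)\cdot D\Big]p
+\Phi_q\cdot\Big[\Big(q-\frac{q-p}2-\frac{p+q}2\Big)\cdot D\Big]q\Big\}=0.
\]
What remains is $\int\rho\,(Q-S\cdot DU)$. To conclude, we use
$DU=D_xV+\frac12\rho V_z(q-p)-\sigma\alpha DH$.
\end{proof}

The identity controls the quantity
\[
\Dd(t)=\int\rho\,R^{n}\Big(|D^2u|^2+R^2\,\frac{|p-q|^2}{w^2}\Big).
\]
The next proposition is the central step of the paper, and it dictates the choice of
$k$ for the game.

\begin{pro}\label{coercive}
We have $E\ge0$ and
\[
\int\rho\,\big[Q+\sigma\alpha\,S\cdot DH\big]\ge c\,\Dd(t).
\]
\end{pro}

\begin{proof}
Consider the $C^1$ vector field
\[
\mathcal N=\frac{\alpha n}{4}\,\frac\rho w\,\big((|q|^2-|p|^2)^+\big)^2\,|q|^{n-2}q .
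\]
Since $\int\div\mathcal N=0$, it suffices to prove the pointwise bounds $E\ge0$ and
\begin{equation}\label{point}
Q+\sigma\big(\alpha\,S\cdot DH-\rho^{-1}\div\mathcal N\big)
\ge c\,R^{n}\Big(|D^2u|^2+R^2\,\frac{|p-q|^2}{w^2}\Big).
\end{equation}
By \eqref{basic},
\begin{equation}\label{SDH}
\alpha\,S\cdot DH=\frac\alpha w\,S\cdot D^2u\,p+\frac{\alpha^2|p|^2}{4w^2}E .
\end{equation}
All the terms vanish where $R=0$, so we assume that $R>0$.

\smallskip
\emph{Case 1: $|p|\ge|q|$.} Here, $\div\mathcal N=0$ and $\Phi=\psi(p)-\psi(q)$, where
$\psi=\frac2k|\cdot|^k$. Convexity gives $-\Phi_{qq}\ge0$ and $B_2\ge0$. Moreover,
$\psi(q)-\psi(p)\ge|p|^n(|q|^2-|p|^2)$, and so $B_1\ge|p|^n|p-q|^2$. Thus, $E\ge0$, and
with $\xi=p/|p|$,
\[
Q\ge X_1^2+\frac{\alpha(1-\alpha)}{4w^2}|p|^{n+2}|p-q|^2,\qquad
X_1=\Big(2|p|^n\big(|D^2u|^2+n|D^2u\,\xi|^2\big)\Big)^{1/2}.
\]
This proves \eqref{point} for $\sigma=0$.

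For $\sigma=1$, we write $S=D\psi(p)-D\psi(q)=A(p-q)$, where the symmetric matrix $A$ is
the average of $D^2\psi$ on the segment from $q$ to $p$. Since
$0\le A\le2(n+1)|p|^nI$,
\[
|S|^2\le2(n+1)|p|^nE,\qquad E\le2(n+1)|p|^n|p-q|^2 .
\]
Let $X_2=\alpha|p|\sqrt E/(2w)$. Because $X_1^2\ge2(n+1)|p|^n|D^2u\,\xi|^2$, the first
inequality and \eqref{SDH} give $\alpha S\cdot DH\ge-2X_1X_2+X_2^2$. Therefore, the
left-hand side of \eqref{point} is at least
\[
(X_1-X_2)^2+\frac{\alpha(1-\alpha)}{4w^2}|p|^{n+2}|p-q|^2.
\]
The last term controls $X_2^2$, by the bound on $E$. Hence, the sum controls $X_1^2$, and
\eqref{point} follows.

\smallskip
\emph{Case 2: $|p|<|q|$.} We set
\[
s=\frac{|p|}{|q|},\quad\delta=1-s^2,\quad e=\frac{|p-q|}{|q|},\quad
y=\frac{q\cdot(q-p)}{|q|^2},\quad a=\frac{|q|^2}{w},
\]
and note that $y\ge1-s>0$. From \eqref{Phi},
\[
S=|q|^n\big(2(p-q)-n\delta q\big),\qquad B_1=|q|^{n+2}e^2,\qquad
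B_2=|q|^{n+2}(e^2+n\delta y).
\]
In particular, $E\ge0$. Furthermore, $\Phi_{pp}=2|q|^nI$. The matrix $-|q|^{-n}\Phi_{qq}$
has the eigenvalue $2+n\delta$ on $q^\perp$, and the eigenvalue $2+n\ell$ in the
direction of $q$, where
\[
\ell=4+(n-1)\delta .
\]
Let $Y=q\cdot D^2v\,q/|q|^2$, and let $Z=\Delta v-Y$ be the trace of $D^2v$ on
$q^\perp$. Then
\begin{equation}\label{c1}
\frac{Q}{|q|^n}\ge2|D^2u|^2+(2+n\ell)Y^2+\frac{2+n\delta}{d-1}Z^2
+\frac{\alpha(1-\alpha)}4a^2\big[(1+s^2)e^2+n\delta y\big].
\end{equation}
This proves \eqref{point} for $\sigma=0$.

Now, let $\sigma=1$. By \eqref{SDH},
\begin{equation}\label{c2}
\frac{\alpha\,S\cdot DH}{|q|^n}\ge-2\alpha\,aes\,|D^2u|
-\frac{\alpha n\delta}{w}\,q\cdot D^2u\,p+\frac{\alpha^2}4a^2s^2(2e^2+n\delta y).
\end{equation}
The purpose of $\mathcal N$ is to remove the middle term. Using $\rho/w=m^{1-2\alpha}$
and \eqref{basic}, we compute
\begin{equation}\label{c3}
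-\frac{\div\mathcal N}{\rho\,|q|^n}=\frac{\alpha n\delta}{w}\,q\cdot D^2u\,p
-\frac{\alpha n}4\,a\delta\,(\ell\,Y+\delta Z)-\frac{\alpha n(1-2\alpha)}8\,a^2\delta^2y .
\end{equation}
Because $\alpha n=2$, the right-hand sides of \eqref{c1}--\eqref{c3} add up to
$G_1+G_2$, where
\begin{align*}
G_1&=2\Big(|D^2u|-\frac\alpha2\,aes\Big)^2+\frac{\alpha(1-\alpha)}4(1+s^2)\,a^2e^2,\\
G_2&=(2+n\ell)Y^2+\frac{2+n\delta}{d-1}Z^2-\frac{a\delta}2(\ell\,Y+\delta Z)
+\frac{1+s^2}{4}\,a^2\delta y .
\end{align*}
For the last term, we used
$1-\alpha+\alpha s^2-\frac12(1-2\alpha)\delta=\frac12(1+s^2)$.

We have $G_1\ge c(|D^2u|^2+a^2e^2)$. Thus, it remains to show that $G_2\ge0$. Since
$y\ge\delta/(1+s)$ and $5(1+s^2)\ge4(1+s)$, the last term of $G_2$ is at least
$a^2\delta^2/5$. Minimizing in $Y$ and $Z$, we get
\[
G_2\ge a^2\delta^2\left[\frac15-\frac1{16}
\left(\frac{\ell^2}{2+n\ell}+\frac{(d-1)\delta^2}{2+n\delta}\right)\right].
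\]
Both fractions in the parentheses increase with $\delta\in[0,1]$, and $d-1\le n+1$.
Hence, their sum is at most
\[
\frac{(n+3)^2+(n+1)^2}{(n+1)(n+2)}\le3,
\]
because $n\ge2$. As $\frac15>\frac3{16}$, the proof is complete.
\end{proof}

The next two lemmas deal with the lower-order terms and with the initial time. Let
\[
F=\rho^{1/2}|p|^{k/2}.
\]
By \eqref{basic},
\begin{equation}\label{DF}
\int|DF|^2\le C\,\Dd(t).
\end{equation}

\begin{lemma}\label{interp}
For every $\ep>0$, there is $C_\ep$ such that $\int\rho R^k\le\ep\,\Dd(t)+C_\ep$ for all
$t\in[0,T]$.
\end{lemma}

\begin{proof}
It is enough to estimate $\int F^2$ and $\int\rho|p-q|^k$. Let $L>0$. By Proposition
\ref{energy}, the set $\{|u(\cdot,t)|>L\}$ has measure at most $C/L$. The embedding
$H^1\subset L^{2d/(d-1)}$ and \eqref{DF} give
\[
\int_{\{|u|>L\}}F^2\le CL^{-1/d}\Big(\Dd+\int F^2\Big).
\]
We fix $L$ so that $CL^{-1/d}\le\min\{\ep,\frac14\}$. With
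$u_L=\max\{-L,\min\{u,L\}\}$, we have
\[
\int_{\{|u|\le L\}}F^2=-\int u_L\div(\rho|p|^np)
\le CL\,\Dd^{1/2}\Big(\int\rho|p|^n\Big)^{1/2}\le\ep\Dd+\frac14\int F^2+C_\ep,
\]
because $n<k$ and $\int\rho\le1$. Consequently, $\int F^2\le4\ep\Dd+C_\ep$.

Next, $\rho w^k=m^{\beta k}$ and $\rho|p-q|^k=(2/\beta)^k|Dm^\beta|^k$. Splitting the
torus according to whether $|p-q|^2\ge w^2/\ep$, we obtain
\[
\int\rho|p-q|^k\le2^k\ep\,\Dd+\ep^{-k/2}\int m^{\beta k}.
\]
Since $\int m^\beta\le1$ and $W^{1,k}$ is compactly embedded in $L^k$, we have
$\int m^{\beta k}\le\eta\int|Dm^\beta|^k+C_\eta$ for every $\eta>0$. For small $\eta$, the
gradient term is absorbed by the left-hand side. As $\ep$ is arbitrary, the lemma
follows.
\end{proof}

\begin{lemma}\label{trace}
For every $\ep>0$, there is $C_\ep$ such that
\[
\int|p(x,0)|^{k-1}dx\le\ep\int_0^T\Dd(t)\,dt+C_\ep .
\]
\end{lemma}

\begin{proof}
Fix a nonnegative $\chi\in C_c^\infty((0,\infty))$ that equals $1$ on
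$[k_0,\max m_0]$, and let $g(t)=\int\chi(m)|p|^{k-1}$. On the set
$K=\{m\in\operatorname{supp}\chi\}$, the functions $m$, $1/m$ and $V_z$ are bounded.
Hence, on $K$,
\[
|Dm|\le C|p-q|\le CR,\qquad
|p_t+\Delta p|\le C\big(R|D^2u|+R^2|p-q|+R+1\big).
\]
We differentiate $g$, use $m_t=\frac12\div(\rho(p+q))$, and integrate this divergence and
$\Delta p$ by parts. The term that is quadratic in $D^2u$ contributes to $g'$ with a
nonnegative sign, since $|p|^{k-1}$ is convex. Therefore,
\[
-g'(t)\le C\int_K\big(R^{k-1}|D^2u|+R^k|p-q|+R^k+1\big)
\le\ep\,\Dd+C_\ep\int\rho R^k+C .
\]
By Lemma \ref{interp}, both $-g'$ and $g/T$ are at most $2\ep\Dd+C_\ep$. The result
follows from $g(0)\le\int_0^T\big(g/T+(-g')^+\big)\,dt$.
\end{proof}

\begin{teo}\label{key}
We have $\int_0^T\Dd(t)\,dt\le C$ and $\int_0^T\|F(\cdot,t)\|_{H^1}^2\,dt\le C$.
\end{teo}

\begin{proof}
Let $I(t)=\int\rho\,\Phi(p,q)$. Since $V_z\ge0$ and $|S|\le CR^{k-1}$, Lemma \ref{ident},
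Proposition \ref{coercive} and Lemma \ref{interp} give $I'\ge c\Dd-C$.

At $t=T$, the function $\Phi$ is positive only where $|p|>|q|$. There, \eqref{term}
implies $|p|\le|D_x\Psi|$. Thus, $I(T)\le C$. At $t=0$, we have
$|\Phi|\le CR^{k-1}|p-q|\le C(1+|p|^{k-1})$. Hence,
\[
c\int_0^T\Dd\,dt\le C+C\int|p(x,0)|^{k-1}dx .
\]
Lemma \ref{trace} yields the first bound. The second follows from \eqref{DF} and Lemma
\ref{interp}.
\end{proof}

\section{Regularity of the density and of the value function}\label{regul}

We now use that $k>d$. Fix $0<\theta<1-d/k$, and define $l$ by
\begin{equation}\label{lps}
\frac2k+\frac dl=1-\theta .
\end{equation}
Then $d<l<\infty$ and $(d-2)l<kd$. Let $\Theta=F^{2/k}=\rho^{1/k}|p|$. Theorem \ref{key}
and Sobolev's inequality give
\begin{equation}\label{drift}
\|\Theta\|_{L^k(0,T;L^l(\td))}\le C,\qquad\text{and}\qquad
\frac{|Du|}{m^\alpha}=m^{-\beta}\Theta .
\end{equation}
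We set $\nu=\theta/2$, and we use the heat kernel bounds
\begin{equation}\label{heat}
\|D^jP_tf\|_{C^\gamma}\le C\,t^{-\frac12(j+\gamma+d/r)}\|f\|_{L^r},
\qquad 0<t\le T,\quad j\in\{0,1\},\quad 0\le\gamma<1,\quad 1\le r\le\infty .
\end{equation}

\begin{pro}\label{holder}
We have $m\le C$ and $|m(x,t)-m(x',t')|\le C(|x-x'|^\nu+|t-t'|^{\nu/2})$. In particular,
there is $\tau\in(0,T)$, independent of the solution, such that $m\ge k_0/2$ on
$\td\times[0,\tau]$.
\end{pro}

\begin{proof}
We have
\[
m(t)=P_tm_0+\int_0^t\div P_{t-s}(\rho p)(s)\,ds,\qquad|\rho p|=m^{1-\beta}\Theta .
\]
By \eqref{lps}, the function $t^{-\frac12(1+\gamma+d/l)}$ belongs to $L^{k/(k-1)}(0,T)$
when $\gamma<\theta$. Taking $\gamma=0$ in \eqref{heat} gives
$\max m\le C+C(\max m)^{1-\beta}$, and so $m\le C$. Taking $\gamma=\nu$ gives the
H\"older bound in $x$. The same formula on $[t,t+h]$ then gives
$|m(x,t+h)-m(x,t)|\le C(h^{\nu/2}+h^{\theta/2})$.
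\end{proof}

Although $V$ need not be bounded below, the equation for $v$ provides a lower bound for
$u$.

\begin{pro}\label{ubound}
We have $|u|\le C$.
\end{pro}

\begin{proof}
By Proposition \ref{holder}, $V(x,m)$ and $\Psi(x,m)$ are bounded above. Hence, $u\le C$
by the maximum principle. Moreover, \eqref{uv} gives $v_t-\Delta v\ge-C$. Since
$v(\cdot,0)$ is bounded in $L^1$, it follows that $v\ge-C_1$ on $\td\times[\tau,T]$.

Consider a point where $u<-C_1-2/\alpha$. If $t\ge\tau$, then $m\ge1$ by the definition
of $v$. If $t\le\tau$, then $m\ge k_0/2$. In both cases, $V(x,m)$ and $\Psi(x,m)$ are at
least $-C_2$. Now, let $(x,t)$ minimize $u+(C_2+1)(T-t)$, and suppose that
$u(x,t)<-C_1-2/\alpha$. If $t<T$, then $H=0$ and $-u_t-\Delta u\le-C_2-1$ at that point,
which contradicts \eqref{hj}. Thus, $t=T$ and $u(x,T)\ge-C_2$. In every case, the minimum
is bounded below.
\end{proof}

\begin{teo}\label{boot}
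Let $J$ be an interval that is relatively open in $[0,T]$, and let $J'\subset J$ be a
compact interval. If $m\ge\eta>0$ on $\td\times J$, then each derivative of $u$ and $m$
is bounded on $\td\times J'$ by a constant that depends only on its order, on
$\eta,J,J'$, and on the data.
\end{teo}

\begin{proof}
Let $J''\subset J$ be a compact interval that is a neighborhood of $J'$ in $[0,T]$. On
$\td\times J$, we have $|u_t+\Delta u|\le C(1+\Theta^2)$. We apply Duhamel's formula on
$[t,\min\{t+h_0,T\}]$ for a small fixed $h_0$, and we use \eqref{heat} with $j=0$,
$\gamma=\nu$ and $r=l/2$. The kernel belongs to $L^{k/(k-2)}(0,T)$ because $\nu<2\theta$.
Furthermore, $u$ is bounded and, if $T\in J$, then $u(\cdot,T)$ is bounded in $C^\nu$.
Thus, $u(\cdot,t)$ and $v(\cdot,t)$ are bounded in $C^\nu(\td)$ for $t\in J''$.

Let $N(t)=1+\|p(\cdot,t)\|_\infty+\|q(\cdot,t)\|_\infty$. By \eqref{uv}, both
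$|u_t+\Delta u|$ and $|v_t-\Delta v|$ are at most $CN^2$ on $\td\times J$. We claim that,
if $h\le\min\{1,T/2\}$ and $J_{t,h}:=[t-h,t+h]\cap[0,T]\subset J''$, then
\begin{equation}\label{doubling}
N(t)\le C_0h^{(\nu-1)/2}+C_0h^{1/2}\max_{J_{t,h}}N^2,
\end{equation}
for some $C_0\ge1$. Duhamel's formula on an interval of length $h$ gives this bound for
$p$ when $t\le T-h$, and for $q$ when $t\ge h$. If $t>T-h$, we estimate $p$ from time $T$,
where $|p|\le C+|q|$ by \eqref{term}, and we use the bound for $q(\cdot,T)$. If $t<h$, we
estimate $q$ from time $0$ in the same way.

Take $h=(8C_0N(t))^{-2}$ in \eqref{doubling}. If $N\le2N(t)$ on $J_{t,h}$, we get
$N(t)\le CN(t)^{1-\nu}+N(t)/2$, and so $N(t)\le C$. Suppose now that $t_0\in J'$ and that
$N(t_0)$ exceeds a large constant. Then we can choose inductively $t_j\in J''$ with
\[
N(t_{j+1})>2N(t_j),\qquad|t_{j+1}-t_j|\le4^{-j}N(t_0)^{-2}.
\]
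This is impossible, since $N$ is continuous on $[0,T]$. Therefore, $N\le C$ on $J'$. The
same holds on every compact subinterval of $J$.

The higher estimates follow from linear theory \cite[Chapter IV]{LSU}, applied on
shrinking intervals. First, the right-hand sides of the heat equations \eqref{uv} are
bounded. This gives parabolic $C^{1+\nu}$ bounds for $u$ away from $t=T$ and for $v$ away
from $t=0$. At the endpoints, we use the relations
\[
v(\cdot,0)=u(\cdot,0)+\tfrac2\alpha m_0^\alpha,\qquad
v(\cdot,T)=\Psi(\cdot,m(\cdot,T))+\tfrac2\alpha m(\cdot,T)^\alpha .
\]
Since $\Psi_z\ge0$, the second relation determines $m(x,T)$, and hence $u(x,T)$, as a
smooth function of $(x,v(x,T))$. Thus, the bounds for both functions extend to the
endpoints of $[0,T]$ that lie in $J$. The right-hand sides are now H\"older continuous,
and each repetition of the argument with Schauder estimates gains one derivative.
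\end{proof}

\section{Lower bounds for the density}\label{lower}

We use the following case of the Harnack inequality of Aronson and Serrin \cite{AS}. Let
$\mu>0$ be a smooth solution of $\mu_t-\Delta\mu-\div(b\mu)=0$ in $B_3\times(-4,0]$, where
$\|b\|_{L^k(-4,0;L^l(B_3))}\le K$ and $2/k+d/l<1$. Then
\begin{equation}\label{harnack}
\sup_{B_1\times(-2,-1)}\mu\le C(d,k,l,K)\,\mu(0,0).
\end{equation}

\begin{teo}\label{lowgame}
Let $\sigma=1$. Under Assumptions \ref{data}--\ref{power}, we have $m\ge c$ on
$\td\times[0,T]$.
\end{teo}

\begin{proof}
By \eqref{exps}, $\beta k=3+\alpha$ and $\kappa_0=2\beta/(1-d/k)$. Thus, we can choose
$\theta$ in \eqref{lps} so that $\kappa>2\beta/\theta$. Let $\ep=m(x_0,t_0)$ be the
minimum of $m$, and set $r=\ep^{\beta/\theta}$. We may assume that $\ep$ is smaller than
any prescribed constant. In particular, $r<1/6$ and, by Proposition \ref{holder},
$t_0>\tau>4r^2$.

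The function $\mu(x,t)=m(x_0+rx,t_0+r^2t)$ solves a Fokker--Planck equation. By
\eqref{drift} and \eqref{lps}, its drift has norm at most $Cr^\theta\ep^{-\beta}=C$ in
$L^k(-4,0;L^l(B_3))$. Let $J=(t_0-2r^2,t_0-r^2)$. Then \eqref{harnack} and Assumption
\ref{power} give
\[
m\le C\ep\quad\text{and}\quad-V(x,m)\ge c\,\ep^{-\kappa}\qquad\text{in }B_r(x_0)\times J .
\]
Take a smooth cutoff $0\le\zeta\le1$ that is supported in $B_{2r}(x_0)$, equals $1$ on
$B_r(x_0)$, and satisfies $|\Delta\zeta|\le Cr^{-2}$. By \eqref{hj},
$-V(x,m)\le u_t+\Delta u$. Since $V(x,m)\le C$ and $|u|\le C$, we obtain
\[
(c\,\ep^{-\kappa}-C)\,r^{d+2}\le\int_J\!\int\zeta\,(u_t+\Delta u)\le Cr^d .
\]
Hence, $\ep^{-\kappa}\le C\ep^{-2\beta/\theta}$, which bounds $\ep$ from below.
\end{proof}

For the control problem, we bound the time derivatives by a maximum principle. This is
a second-order counterpart of the argument used for first-order games in
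\cite{Lions,Mu,Po}.

\begin{teo}\label{lowcontrol}
Let $\sigma=0$. Under Assumptions \ref{data}--\ref{alpha} and \ref{slow}, we have $m\ge c$
on $\td\times[0,T]$.
\end{teo}

\begin{proof}
By Proposition \ref{ubound} and Assumption \ref{slow}, $m(\cdot,T)\ge c$. Proposition
\ref{holder} then bounds $m$ from below on fixed neighborhoods of $t=0$ and $t=T$. Thus,
by Theorem \ref{boot}, $v_t(\cdot,0)\le C_1$ and $u_t(\cdot,T)\le C_1$.

Let $A=u_t$ and $B=v_t$. We differentiate \eqref{uv} in time and use
$w_t=\frac\alpha2(B-A)$ and $m_t=\frac\rho2(B-A)$. This gives
\[
-A_t-\Delta A+\frac{1-\alpha}w\,p\cdot DA+c_1(A-B)=0,\qquad
B_t-\Delta B-\frac{1-\alpha}w\,q\cdot DB+c_2(B-A)=0,
\]
where
\[
c_1=\frac{\alpha(1-\alpha)|p|^2}{4w^2}+\frac{\rho V_z}2\ge0,\qquad
c_2=\frac{\alpha(1-\alpha)|q|^2}{4w^2}+\frac{\rho V_z}2\ge0 .
\]
Let $L$ be the maximum of $\max\{A,B\}$ on $\td\times[0,T]$, and suppose that $L>C_1$.
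Then $L-A$ is positive at $t=T$, and
\[
\Big(-\partial_t-\Delta+\frac{1-\alpha}w\,p\cdot D+c_1\Big)(L-A)=c_1(L-B)\ge0 .
\]
Hence, $L-A>0$ everywhere. Likewise, $L-B>0$ everywhere, which contradicts the definition
of $L$. Therefore, $A,B\le C_1$.

At a minimum point of $m$, we have $\Delta(v-u)\ge0$. Adding the two equations in
\eqref{uv}, we get $-2V(x,m)\le A+B\le2C_1$ at that point. Assumption \ref{slow} gives the
result.
\end{proof}

\begin{rem}\label{necessary}
Assumption \ref{slow} cannot be omitted from Theorem \ref{main2}. Suppose that $V$ is
bounded, that $\Psi=\Psi(x)$, and that \eqref{control} has a smooth solution with $m>0$.
The maximum principle for \eqref{uv} gives $u(\cdot,0)\le P_T\Psi+T\sup V$ and
$\max v(\cdot,T)\le\max v(\cdot,0)-T\inf V$. Since $v(\cdot,T)>\Psi$, it follows that
\[
\max\Psi-\max P_T\Psi\le\tfrac2\alpha\max m_0^\alpha+T(\sup V-\inf V).
\]
This fails for every large multiple of a nonconstant function $\Psi$.
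\end{rem}

\section{Existence of solutions}\label{exist}

As in \cite{GV}, we pass from a priori estimates to existence by continuation. For
$0\le\lambda\le1$, we replace the data by
\begin{gather*}
V_\lambda(x,z)=(1-\lambda)V(x,z)+\lambda V(0,z),\qquad
\Psi_\lambda(x,z)=(1-\lambda)\Psi(x,z)+\lambda\Psi(0,z),\\
m_{0,\lambda}=(1-\lambda)m_0+\lambda .
\end{gather*}
These satisfy the same assumptions as the original data, uniformly in $\lambda$. We first
record the monotonicity argument of Lions \cite{Lions} in the form that we need.

\begin{lemma}\label{unique}
Suppose that Assumptions \ref{data}--\ref{alpha} hold. For each $\lambda$, there is at most
one $C^\infty$ solution with $m>0$. The system linearized at such a solution, with
homogeneous data, has only the trivial classical solution.
\end{lemma}

\begin{proof}
We omit $\lambda$. Consider the map
$\mathcal A(z,p)=\big(-\frac\omega2z^{-\alpha}|p|^2,\ z^{1-\alpha}p\big)$ on
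$(0,\infty)\times\Rr^d$. For $(f,\xi)\in\Rr\times\Rr^d$ and $\zeta=fp/z$, we have
\begin{equation}\label{mono}
D\mathcal A(z,p)(f,\xi)\cdot(f,\xi)
=z^{1-\alpha}\Big(|\xi|^2-\sigma\alpha\,\xi\cdot\zeta+\frac{\omega\alpha}2|\zeta|^2\Big)
\ge\frac12z^{1-\alpha}|\xi|^2 .
\end{equation}
Let $(\phi,f)$ solve the linearized system, where $\phi$ and $f$ are the variations of $u$
and $m$. Differentiating $\int\phi f$ and integrating in time gives
\[
\int\Psi_zf^2\Big|_{t=T}
+\int_0^T\!\!\int\Big[V_zf^2+D\mathcal A(m,Du)(f,D\phi)\cdot(f,D\phi)\Big]=0 .
\]
By \eqref{mono}, $D\phi=0$. The linearized Fokker--Planck equation then gives $f=0$, and
the linearized Hamilton--Jacobi equation gives $\phi=0$.

The difference of two solutions satisfies the same identity, with $\Psi_z$, $V_z$ and
$D\mathcal A$ averaged along the segment that joins them. Hence, the two gradients $Du$
coincide. The difference of the densities then solves a linear parabolic equation with
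zero data, and so it vanishes. The Hamilton--Jacobi equation shows that the value
functions coincide as well.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{main2}]
Uniqueness is contained in Lemma \ref{unique}. Let $\Lambda$ be the set of
$\lambda\in[0,1]$ for which there is a $C^\infty$ solution with $m>0$. It contains
$\lambda=1$, with the solution $m\equiv1$, $u=\Psi(0,1)+(T-t)V(0,1)$.

By Theorem \ref{lowgame} or Theorem \ref{lowcontrol}, the densities are bounded below,
uniformly in $\lambda\in\Lambda$. Theorem \ref{boot}, with $J=J'=[0,T]$, then bounds all
derivatives. By the Arzel\`a--Ascoli theorem, $\Lambda$ is closed.

To prove that $\Lambda$ is open, we take $(u,v)$ as the unknown. It ranges over the open
set $\{v>u\}$ of the space $\mathcal X=C^{2+\nu,1+\nu/2}(\td\times[0,T])^2$, and
$m=(\frac\alpha2(v-u))^{1/\alpha}$. The problem is equivalent to \eqref{uv} together with
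\[
u(\cdot,T)-\Psi_\lambda(\cdot,m(\cdot,T))=0,\qquad
v(\cdot,0)-u(\cdot,0)-\tfrac2\alpha m_{0,\lambda}^\alpha=0 .
\]
These four equations define a $C^1$ map of $(\lambda,u,v)$ with values in
\[
\mathcal Y=C^{\nu,\nu/2}(\td\times[0,T])^2\times C^{2+\nu}(\td)^2 .
\]
At a smooth solution, its derivative with respect to $(u,v)$ is
$\mathcal L=\mathcal L_0+\mathcal K$. Here, $\mathcal K\colon\mathcal X\to\mathcal Y$
collects the lower-order terms of the differential equations and is compact, and
\[
\mathcal L_0(\phi,\psi)=\Big(\phi_t+\Delta\phi,\ \ \psi_t-\Delta\psi,\ \
\frac{\phi(\cdot,T)-\Gamma\psi(\cdot,T)}{1-\Gamma},\ \ \psi(\cdot,0)-\phi(\cdot,0)\Big),
\]
with $\Gamma$ as in \eqref{term}.

By Schauder theory for the heat equation, inverting $\mathcal L_0$ reduces to solving
$(I-\Gamma P_{2T})\phi(\cdot,T)=g$ for a given $g\in C^{2+\nu}(\td)$. The operator
$\Gamma P_{2T}$ is compact on this space, and it is a strict contraction for the supremum
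norm. Thus, $\mathcal L_0$ is invertible, and $\mathcal L$ is a Fredholm operator of index
zero. By Lemma \ref{unique}, $\mathcal L$ is injective, and hence invertible. The implicit
function theorem gives solutions in $\mathcal X$, with $m>0$, for all nearby $\lambda$.
They are $C^\infty$ by the bootstrap at the end of the proof of Theorem \ref{boot}.

Therefore, $\Lambda=[0,1]$. The case $\lambda=0$ gives both theorems.
\end{proof}

\end{document}
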